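\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\title{Branching random walk with optimal selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study branching-selection particle systems in which any rule may be used to decide who reproduces, provided that the population has mean size $N$. We give a variational formula for the best possible speed that is exact up to a constant factor in $N$. It holds for every non-degenerate branching random walk with finite speed, with no assumption on the spine or on the regularity of the tails. Search algorithms that backtrack gain at most a constant factor over selection, whereas imposing a constant population size can cost an unbounded factor. For arbitrary multitype branching processes with $n$ generations, we show that the worst ratio between the costs of selection and of search is $\log n+\log\log n+O(1)$.
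\end{abstract}

\section{Introduction}

Let $\calL$ be the law of a point process $L$ on $\R$ with finitely many points in each half-line $[x,+\infty)$. The branching random walk with reproduction law $\calL$ has one ancestor $\varnothing$ at the origin, and the displacements of the children of each individual form an independent copy of $L$. We write $V(u)$ for the position of an individual $u$ and $|u|$ for its generation. In the $N$-branching random walk ($N$-BRW) of Brunet, Derrida et al.\ \cite{BD97,BDMM07}, only the $N$ rightmost members of each generation reproduce. This system travels at a speed $v_N$, to be compared with the speed $v_\infty$ of the process without selection.

B\'erard and Gou\'er\'e \cite{BG10} proved that $v_\infty-v_N\sim\chi/(\log N)^2$ for light-tailed laws. Mallein \cite{Mal} showed that the correction is $(\log N)^{-\alpha}$, times a slowly varying function of $\log N$, when the spine is attracted to an $\alpha$-stable law. Ding and Shi \cite{DiS} extended this to branching L\'evy processes, and B\'erard and Maillard \cite{BM14} treated polynomial tails. In the light-tailed case, it is predicted in \cite{BDMM06} that $\log N$ should be replaced by $\log N+3\log\log N$. Maillard \cite{Mai16} found this term in the motion of the $N$-branching Brownian motion on the time scale $(\log N)^3$.

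Behind these results lies the question of how large a population must be in order to travel at a given speed. The results above deal with one class of laws at a time, and the logarithmic asymptotics do not distinguish $N$ from $N^{1+o(1)}$. They also leave open whether another way of choosing the individuals would do much better. In this article we determine the necessary mean population size up to a constant factor, for general laws and over all possible strategies.

We make two assumptions on $\calL$. The first is
\begin{equation}\label{eq:basic}
 \P(\#L=0)=0,\qquad \P(\#L\ge2)>0,\qquad \E|\max L|<+\infty .
\end{equation}
The speed of the branching random walk is then $v_\infty=\sup_{n\ge1}\frac1n\E[\sup_{|u|=n}V(u)]$. The second is that this speed is finite and is not the largest possible step:
\begin{equation}\label{eq:nondeg}
 \P(\max L>v_\infty)>0 .
\end{equation}

An \emph{exploration} of depth $n$ opens individuals of generation less than $n$, one at a time. Opening an individual reveals its children and their positions. Initially only the root is revealed, and only revealed individuals can be opened. The choice of the next individual and the decision to stop may depend on all that has been revealed, and on independent randomness. The \emph{cost} $Q$ is the number of opened individuals.

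A \emph{selection rule} is an exploration that treats the generations in order, each one in a single batch. Starting from $C_0=\{\varnothing\}$, it chooses a finite set $A_k\subset C_k$, opens all its members, and calls $C_{k+1}$ the set of their children. Its cost up to depth $n$ is the total population $Q_n=\sum_{k<n}\#A_k$.

Consider explorations that a.s.\ reveal an individual of generation $n$, and let $M_n$ be the largest position revealed in this generation. For real $N\ge1$ we set
\[
 s_N=\sup\Big\{\frac{\E M_n}{n}\ :\ n\ge1,\ \text{selection rules of depth $n$ with }\E Q_n\le Nn\Big\},
\]
and we define $e_N$ in the same way with explorations. Restarting a rule from its rightmost individual every $n$ generations gives a particle system with speed $\E M_n/n$ and average size $\E Q_n/n$. Thus $s_N$ is the optimal speed of a branching-selection system of mean size $N$. The $N$-BRW is one selection rule, and its speed $v_N=\lim\E M_n/n$ is at most $s_N$.

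For $v<v_\infty$, we introduce
\[
 R_v=\sup_{\xi}\ \inf_{j\ge1}\big(V(\xi_j)-vj\big),\qquad
 \rho(v)=\P(R_v\ge0),\qquad r(v)=\E\big[(R_v)_+\big],
\]
where $\xi$ ranges over the infinite lines of descent from $\xi_0=\varnothing$. Thus $\rho(v)$ is the probability of survival above the line of slope $v$. Finally, we set
\[
 \Phi(N)=\inf_{v<v_\infty}\big\{v+N\,r(v)\big\}.
\]

\begin{theorem}\label{thm:main}
Under \eqref{eq:basic} and \eqref{eq:nondeg}, there exists $c>0$, depending only on $\calL$, such that for all $N>1$,
\[
 \Phi(cN)\ \le\ s_N\ \le\ e_N\ \le\ \Phi(N).
\]
\end{theorem}

The function $\Phi$ involves no interaction between individuals. Indeed $q(x)=\P(R_v\ge-x)$ solves the travelling wave equation with an absorbing wall,
\[
 1-q(x)=\E\prod_{\ell\in L,\ x+\ell\ge v}\big(1-q(x+\ell-v)\big),
\]
and $r(v)=\int_{-\infty}^0q(x)\,dx$ is the mass that the wall cuts off at each step. The usual comparison between selection and absorption \cite{DS07,BG10} chooses the slope so that $\rho(v)\approx1/N$. Theorem~\ref{thm:main} says that the sharp relation is, formally, $r'(v)\approx-1/N$.

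The proof also gives bounds for the $N$-BRW under the same assumptions. However, the lower bound of Theorem~\ref{thm:main} is false in general if the population size is held constant.

\begin{theorem}\label{thm:fixed}
\begin{enumerate}
\item[(i)] Under \eqref{eq:basic} and \eqref{eq:nondeg}, we have $v_N\le\Phi(N)$. Moreover, there exists $C$ such that $v_N\ge v$ whenever $v<v_\infty$ and $N\rho(v)\ge C$.
\item[(ii)] There is a binary branching random walk with i.i.d.\ steps, satisfying \eqref{eq:basic} and \eqref{eq:nondeg}, and a sequence $N_j\to+\infty$ such that $v_{jN_j}<s_{N_j}$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

Our last result compares selection and exploration with no spatial structure at all. Consider a branching process with types in a standard Borel space. Each individual has a finite, possibly empty, family of children, whose law depends arbitrarily on its type and generation. Opening an individual reveals the types of its children. An individual $u$ of generation $n$ carries a reward $g(u)$, a bounded non-negative function of its type. The \emph{payoff} $H$ of an exploration is the largest reward that it reveals, or $0$ if it reveals none. Assuming that $\E H>0$ is achievable, we set
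\[
 \mathrm{Expl}=\inf_{\text{explorations}}\frac{\E Q}{\E H},\qquad
 \mathrm{Sel}=\inf_{\text{selection rules}}\frac{\E Q}{\E H}.
\]
When $g$ is the indicator of a target, these are the optimal mean costs of reaching the target by independent attempts. Let $\Gamma_n$ be the supremum of $\mathrm{Sel}/\mathrm{Expl}$ over all such processes and rewards.

\begin{theorem}\label{thm:general}
As $n\to+\infty$,
\[
 \log n+\log\log n-o(1)\ \le\ \Gamma_n\ \le\ \log n+\log\log n+2+o(1).
\]
Moreover, for every exploration of depth $n$ and every $\epsilon\in(0,1)$, there is a selection rule whose payoff $H'$ and cost $Q'$ satisfy
\begin{equation}\label{eq:simulation}
 \E H'\ge(1-\epsilon)\,\E H\qquad\text{and}\qquad \E Q'\le\frac2\epsilon\log\Big(\frac{2en}{\epsilon}\Big)\,\E Q .
\end{equation}
\end{theorem}

Theorem~\ref{thm:general} applies for instance to multidimensional and to time-inhomogeneous branching random walks. For the continuous random energy model, Legrand and Maillard \cite[Section~2.1]{LM} expect the $N$-BRW to be close to optimal among algorithms of a given complexity. Inequality \eqref{eq:simulation} proves a version of this for all branching processes, in which the population size may vary and the competitors are the explorations defined above.

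Our upper bounds rest on known ideas from search theory. Aldous \cite{Ald92} expressed the rate of progress of greedy search on a binary tree through the fixed-point equation solved by $R_0$ (see also \cite{AB05}), and Stacey \cite{Sta99} showed that no search does significantly better. Pemantle \cite{Pem09} bounded the cost of finding a nearly optimal path with Bernoulli steps in terms of survival probabilities; his algorithms may also inspect unrevealed vertices. The index that we use is that of Gittins and Weitzman \cite{Wei79}, which was extended to trees in \cite{KO03,BFLL}. The main new point is that a rule which never goes back can nearly match these bounds. Our rules control the survival probability of the population instead of its size, an idea that appears in the tuned models of Hallatschek \cite{Hal11}.

\paragraph*{Examples.}
Assume \eqref{eq:basic}. If $\E\sum_{\ell\in L}e^\ell=1$, then $v_\infty\le0$, so \eqref{eq:nondeg} holds as soon as $\P(\max L>0)>0$. This covers the laws of \cite{Mal}, and also spines that belong to no domain of attraction. Condition \eqref{eq:nondeg} holds as well whenever $v_\infty$ is finite and $\max L$ is unbounded above, whether or not the law can be reduced to the boundary case.

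To illustrate the precision of Theorem~\ref{thm:main}, suppose that $r(v_\infty-\epsilon)=\exp(-\sqrt{\chi/\epsilon}+O(1))$ as $\epsilon\to0$. We do not prove such an estimate here; its analogue for the survival probability of branching Brownian motion is in \cite{BBS11}. Maximising $\chi h^{-2}-Ne^{-h+O(1)}$ over $h$ then gives
\[
 s_N=v_\infty-\frac{\chi}{(\log N+3\log\log N+O(1))^2},
\]
which is the expansion predicted in \cite{BDMM06}.

Condition \eqref{eq:nondeg} cannot be dropped. For binary branching with Bernoulli steps of parameter $p\in(\frac12,1)$, a line of steps all equal to $1$ exists with positive probability, so $\Phi(N)=v_\infty=1$ for large $N$. On the other hand $\E[M_{k+1}-M_k]\le1-\E[(1-p)^{2\#A_k}]$, so $s_N\le1-(1-p)^{2N}$ by Jensen's inequality.

\medskip
Section~\ref{sec:tools} contains two general inequalities, one for explorations and one for selection rules. In Section~\ref{sec:barrier} we prove estimates for the branching random walk killed below a line, uniformly in the slope. They are used in Section~\ref{sec:speed} to prove Theorems~\ref{thm:main} and~\ref{thm:fixed}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, which relies only on Section~\ref{sec:tools}.

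\section{Index of an individual and convexity estimate}\label{sec:tools}

\subsection{The index}

We consider a multitype branching process, and write $\calF_k$ for the $\sigma$-field generated by its generations $0,\dots,k$. Suppose that each individual $u$ has an \emph{index} $\sigma(u)$, which is a function of its type and generation, and two values $R(u)$ and $\kappa(u)$, which are functions of the subtree rooted at $u$. We require that, for every individual that can be opened,
\begin{equation}\label{eq:recursion}
 R(u)=\max_{w\text{ child of }u}\kappa(w),\qquad \kappa(u)=\min\big(\sigma(u),R(u)\big).
\end{equation}
The maximum of an empty family is $0$. This case only occurs in Section~\ref{sec:general}, where all the levels $y$ considered below are positive.

In a branching random walk, for a fixed slope $v$, we take
\begin{equation}\label{eq:brwindex}
 \sigma(u)=V(u)-v|u|,\qquad R(u)=\sup_\xi\inf_{j\ge1}\sigma(\xi_j),
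\end{equation}
where $\xi$ ranges over the infinite lines of descent from $\xi_0=u$. Then \eqref{eq:recursion} holds, since only finitely many children lie above any level. Moreover $R(u)-\sigma(u)$ is a copy of $R_v$ independent of $\calF_{|u|}$.

The following lemma is the accounting argument of \cite{Web92,KWW16}.

\begin{lemma}\label{lem:charge}
Assume that $\E[(R(u)-\sigma(u))_+\mid\calF_{|u|}]\le\lambda$ for all $u$. For any exploration, there is a random variable $\Sigma\ge0$ with $\E\Sigma\le\lambda\E Q$ such that every revealed individual $w$ satisfies $\kappa(w)\le\kappa(\varnothing)+\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $(R(u)-\sigma(u))_+$ over the opened individuals. When the exploration decides to open $u$, nothing has been revealed about its descendants, so $\E\Sigma\le\lambda\E Q$. If $w$ is a child of $u$, then $\kappa(w)\le R(u)=\kappa(u)+(R(u)-\sigma(u))_+$. We apply this along the ancestral line of $w$.
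\end{proof}

\subsection{The convexity estimate}

For a level $y$ and an $\calF_k$-measurable set $A$ of individuals of generation $k$, we write
\[
 p_y(u)=\P(R(u)\ge y\mid\calF_k),\qquad
 Y(A,y)=\prod_{u\in A,\ \sigma(u)\ge y}(1-p_y(u)),\qquad
 I(A,y)=\sum_{u\in A,\ \sigma(u)<y}p_y(u).
\]
By the branching property, $Y(A,y)=\P(\max_{u\in A}\kappa(u)<y\mid\calF_k)$. In particular $Y(A,\cdot)$ is non-decreasing and left-continuous. If $A$ is finite and $A'$ is the set of its children, \eqref{eq:recursion} gives
\begin{equation}\label{eq:onestep}
 \E[Y(A',y)\mid\calF_k]=\prod_{u\in A}(1-p_y(u)).
\end{equation}

For $\delta\in(0,1)$, let $f_\delta(z)=-\log z$ on $[\delta,1]$ and $f_\delta(z)=\log(e/\delta)-z/\delta$ on $[0,\delta]$. This function is convex, and decreases from $f_\delta(0)=\log(e/\delta)$ to $f_\delta(1)=0$.

\begin{lemma}\label{lem:convex}
Let $A=\{u_1,\dots,u_m\}$ be listed by non-increasing index. Assume that $\prod_{i<j}(1-p_y(u_i))\ge\delta$ for every $j$ such that $\sigma(u_j)<y$. Then
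\[
 \E\big[f_\delta(Y(A',y))\mid\calF_k\big]\ge f_\delta(Y(A,y))+I(A,y).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:onestep} and Jensen's inequality, the left-hand side is at least $f_\delta(\prod_{u\in A}(1-p_y(u)))$. This product is obtained from $Y(A,y)$ by including, in order, the factors with $\sigma(u_j)<y$. For $z\ge\delta$ and $p\in[0,1]$, convexity gives $f_\delta(z(1-p))\ge f_\delta(z)-zpf_\delta'(z)=f_\delta(z)+p$.
\end{proof}

Since $f_\delta$ is bounded, this lemma limits the total of $I(A_k,y)$ over time at each level $y$. On the other hand, an individual $u\in A$ contributes exactly $\E[(R(u)-\sigma(u))_+\mid\calF_k]$ to $\int I(A,y)\,dy$. Integrating over the levels will therefore bound the total population.

\section{Survival above a linear barrier}\label{sec:barrier}

In this section we assume \eqref{eq:basic} and \eqref{eq:nondeg}, fix $v<v_\infty$ and use the index \eqref{eq:brwindex}. Thus $p_y(u)=q(\sigma(u)-y)$, where $q(x)=\P(R_v\ge-x)$. We choose $\Delta,a,\beta>0$, independent of $v$, such that
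\begin{equation}\label{eq:constants}
 \P(\max L\ge v_\infty+2\Delta)\ge\beta,\qquad
 \P\big(L\text{ has at least two points in }[v_\infty-a,+\infty)\big)\ge\beta .
\end{equation}
An individual is called a \emph{fork} if two of its children have displacement at least $v_\infty-a$. We write $w_0=\varnothing$, and $w_{k+1}$ for the rightmost child of $w_k$.

We first show that lowering the barrier makes extinction unlikely, at a rate that depends neither on the slope nor on the population.

\begin{lemma}\label{lem:recovery}
For each $s\in(0,1)$ there is a non-increasing integrable function $\phi_s$ on $[0,+\infty)$, independent of $v$, such that $Y(A,y)\le s$ implies $Y(A,y-t)\le\phi_s(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $G_k=\sum_{j<k}\big(v_\infty-V(w_{j+1})+V(w_j)\big)_+$. Let $W(t)$ be the number of integers $k$ such that $w_k$ is a fork and $G_k+a\le t$. For each such $k$, the second rightmost child of $w_k$ and all its ancestors have index at least $-t$. Given the families of the $w_k$, the subtrees of these children are independent branching random walks. Hence, for $x\ge0$,
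\[
 1-q(x+t)\le\E\big[(1-q(x))^{W(t)}\big].
\]
Non-increasing functions of $W(t)$ are positively correlated, so $\prod_i\E[z_i^{W(t)}]\le\E[(\prod_iz_i)^{W(t)}]$ for numbers $z_i\in[0,1]$. Taking the product over the members of $A$ of index at least $y$, we obtain the required inequality with $\phi_s(t)=\E[s^{W(t)}]$.

Let $k_1<k_2<\cdots$ be the successive times at which $w_k$ is a fork. Then $k_j+1$ is a stopping time for the i.i.d.\ sequence of families along $(w_k)$, with mean at most $j/\beta$. By Wald's identity, $\E G_{k_j}\le j\,\E(v_\infty-\max L)_+/\beta$. Since $W(t)<j$ if and only if $G_{k_j}+a>t$, we get
\[
 \int_0^\infty\phi_s(t)\,dt\le\sum_{j\ge1}s^{j-1}\big(a+\E G_{k_j}\big)<+\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:overshoot}
The variable $R_v$ is integrable and $\rho(v)>0$. Moreover,
\[
 q(-2\Delta)\ge\beta\rho(v)\qquad\text{and}\qquad \E(R_v-\Delta)_+\ge\frac{\beta}{1+\beta}\,r(v).
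\]
\end{lemma}

\begin{proof}
Choose $n$ such that $\E\sup_{|u|=n}V(u)>vn$. For $b>0$, consider the rightmost individual of generation $n$ among those whose path never goes below $\min(-b,V(w_1),\dots,V(w_n))$. Its position is at least $V(w_n)$, so by monotone convergence its mean exceeds $vn$ for large $b$. We repeat this construction from the individual obtained. This gives a line of descent made of i.i.d.\ blocks with integrable minima, along which $\sigma\to+\infty$. Hence $R_v>-\infty$ a.s., and $q(x_0)\ge\frac12$ for some $x_0\ge0$. Lemma~\ref{lem:recovery} with $A=\{\varnothing\}$ yields $\P(R_v<-x_0-t)\le\phi_{1/2}(t)$. As $R_v\le\max L-v$, the variable $R_v$ is integrable.

By considering the subtree of $w_1$, we see that $q(x-2\Delta)\ge\beta q(x)$ for all $x\ge0$. This gives $\rho(v)=q(0)>0$ and $q(-2\Delta)\ge\beta\rho(v)$. It follows that $\E(R_v-\Delta)_+\ge\beta\Delta\rho(v)$, and we conclude using $r(v)\le\E(R_v-\Delta)_++\Delta\rho(v)$.
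\end{proof}

The last estimate shows that the survival of a population cannot rest on a few individuals for long. It is what allows us to handle arbitrary left tails.

\begin{lemma}\label{lem:squares}
Let $\theta\in\R$ and let $B_0$ be a finite set of individuals of one generation, all of index at least $\theta$. Let $B_{j+1}$ be the set of children of $B_j$ of index at least $\theta$, and let $Z_j=\sum_{u\in B_j}p_\theta(u)$. There is a constant $C_*$, depending only on $\calL$, such that, conditionally on $B_0$,
\[
 \E\sum_{j\ge0}\frac{\sum_{u\in B_j}p_\theta(u)^2}{(2+Z_j)^2}\le C_* .
\]
\end{lemma}

\begin{proof}
We count generations from that of $B_0$. Call $u\in B_j$ \emph{immortal} if $\kappa(u)\ge\theta$, and let $S_j$ be the number of immortal members of $B_j$. By \eqref{eq:recursion}, a member of $B_j$ is immortal if and only if it has an immortal child.

Fix $m$ such that $2\Delta(m-1)\ge a$. Let $D_j$ be the number of members of $B_j$ having at least two immortal descendants in $B_{j+m}$. Then $D_j\le S_j$ and $S_{j+m}\ge S_j+D_j$, so
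\begin{equation}\label{eq:telescope}
 \frac1{1+S_j}-\frac1{1+S_{j+m}}\ge\frac{D_j}{2(1+S_j)^2}.
\end{equation}

Let $u\in B_j$. With probability at least $\beta^m$, the line of rightmost children from $u$ makes $m-1$ steps of size at least $v_\infty+2\Delta$ and arrives at a fork. In that case $u$ has two descendants in $B_{j+m}$ of index at least $\sigma(u)$. So, given $\calF_j$, the individual $u$ is counted in $D_j$ with probability at least $\beta^mp_\theta(u)^2$. On that event $1+S_j=2+S'$, where $S'$ counts the other immortal members of $B_j$. The variable $S'$ is independent of the subtree of $u$ and has mean at most $Z_j$. By Jensen's inequality,
\[
 \E\Big[\frac{D_j}{(1+S_j)^2}\,\Big|\,\calF_j\Big]\ge\beta^m\,\frac{\sum_{u\in B_j}p_\theta(u)^2}{(2+Z_j)^2}.
\]
The sum over $j$ of the left-hand side of \eqref{eq:telescope} is at most $m$, so we may take $C_*=2m\beta^{-m}$.
\end{proof}

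\section{Speed of the branching random walk with selection}\label{sec:speed}

We will use the increasing coupling of \cite{BG10} (see also \cite[Section~4.2]{Mal}). Consider the $N$-BRW and any selection rule with $\#A_k\le N$ for all $k$, and give the same offspring displacements to the $i$th rightmost selected individual of both systems. By induction, the $N$-BRW stays ahead rank by rank. In particular, $\E M_n$ is superadditive for the $N$-BRW, so that $v_N$ exists. As the population a.s.\ reaches size $N$, the same coupling shows that starting from $N$ individuals, as in \cite{BG10,Mal}, gives the same speed.

\subsection{An upper bound for all explorations}

\begin{lemma}\label{lem:upper}
For any $v<v_\infty$ and any exploration of depth $n$ with $\E Q<+\infty$, we have $\E M_n\le vn+r(v)\,\E Q$. Consequently $e_N\le\Phi(N)$ for all $N\ge1$.
\end{lemma}

\begin{proof}
Let $w$ be the rightmost revealed individual of generation $n$. Lemma~\ref{lem:charge} with $\lambda=r(v)$ gives
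\[
 M_n-vn=\sigma(w)\le\kappa(\varnothing)-\big(\kappa(w)-\sigma(w)\big)+\Sigma .
\]
Since $w$ is not opened, $\kappa(w)-\sigma(w)$ has the same law as $\kappa(\varnothing)=\min(0,R_v)$. This law is integrable by Lemma~\ref{lem:overshoot}, so the two terms cancel in expectation.
\end{proof}

\subsection{Definition of the threshold rule}

Fix $v<v_\infty$ and $\delta\in(0,\frac16]$. The rule keeps the individuals whose index is above a threshold $\theta_k$. The threshold is raised when the population can afford it, and lowered when the population is in danger. For a non-empty generation $C_k$, we set
\[
 t_k=\max\{y:\ Y(C_k,y)\le\delta\},
\]
which is well defined since $R_v$ is a.s.\ finite. Time $0$ is a \emph{reset time}, and $\theta_0=t_0$. Given $C_k$ and $\theta_k$, we proceed as follows.
\begin{enumerate}
\item List the members of $C_k$ of index at least $\theta_k$ from right to left. Let $A_k$ be the shortest initial segment of this list such that $\prod_{u\in A_k}(1-p_{\theta_k+\Delta}(u))\le\delta^2$. If there is such a segment, we call generation $k$ \emph{saturated}. Otherwise, $A_k$ is the whole list.
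\item Time $k+1$ is a reset time if generation $k$ is saturated, or if $t_{k+1}\ge\theta_k+\Delta$, or if $Y(C_{k+1},\theta_k)>\frac12$. In that case $\theta_{k+1}=t_{k+1}$, and otherwise $\theta_{k+1}=\theta_k$.
\end{enumerate}
A reset at time $k+1$ is a \emph{success} if $\theta_{k+1}\ge\theta_k+\Delta$, and a \emph{failure} otherwise.

By construction, for all $k$,
\begin{equation}\label{eq:invariant}
 Y(C_k,\theta_k)\le\tfrac12\qquad\text{and}\qquad Y(C_k,\theta_k+\Delta)>\delta .
\end{equation}
The first inequality shows that $A_k$ is not empty. The second shows that $A_k$ contains every member of $C_k$ of index at least $\theta_k+\Delta$. Finally, $p_{\theta_k+\Delta}(u)\ge q(-\Delta)\ge\beta\rho(v)$ for $u\in A_k$, so the minimality of $A_k$ gives
\begin{equation}\label{eq:size}
 \#A_k\le1+\frac{2\log(1/\delta)}{\beta\rho(v)} .
\end{equation}

\begin{lemma}\label{lem:phase}
Let $k$ be a reset time and let $T\le+\infty$ be the next one. Then
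\[
 \P(T<+\infty,\ T\text{ is a failure}\mid\calF_k)\le3\delta,\qquad
 \E\big[(\theta_k-\theta_T)_+\ind{T<+\infty}\mid\calF_k\big]\le\eta(\delta),
\]
where $\eta(\delta)$ depends only on $\calL$ and $\delta$, and tends to $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We work conditionally on $\calF_k$ and write $\theta=\theta_k$. Let $B_k=\{u\in C_k:\sigma(u)\ge\theta\}$, and for $j\ge k$ let $B_{j+1}$ be the set of children of $B_j$ of index at least $\theta$. For $k\le j<T$ we have $A_j=B_j$ unless generation $j$ is saturated, which can only happen for $j=T-1$.

By \eqref{eq:onestep}, $(Y(B_j,\theta))_{j\ge k}$ is a non-negative martingale, whose initial value is at most $\delta$. If $T$ is a failure and generation $T-1$ is not saturated, then $Y(B_T,\theta)>\frac12$. By the maximal inequality, this has probability at most $2\delta$. If a generation $j\in[k,T)$ is saturated, then $\E[Y(C_{j+1},\theta+\Delta)\mid\calF_j]\le\delta^2$. By Markov's inequality, $j+1$ is then a failure with conditional probability at most $\delta$. This proves the first bound.

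We turn to the size of a failure. The function $\psi(t)=\P(\max L<v_\infty-t)$ is integrable on $[0,+\infty)$. Fix $t\ge0$ with $\psi(t)\le\frac14$, and let $k\le j<T$. By \eqref{eq:invariant} or by the definition of saturation, we have $\prod_{u\in A_j}(1-p_\theta(u))\le\frac12$. Hence $Z:=\sum_{u\in A_j}p_\theta(u)\ge\frac12$.

Let $\zeta_u$ be the indicator that the rightmost child of $u$ has displacement at least $v_\infty-t$. Such a child has index at least $\sigma(u)-t$, so
\[
 Y(C_{j+1},\theta-t)\le\exp\Big(-\sum_{u\in A_j}\zeta_u\,p_\theta(u)\Big).
\]
Given $\calF_j$, the sum has mean at least $3Z/4$ and variance at most $\psi(t)\sum_{u\in A_j}p_\theta(u)^2$. Since $\frac14\le Z/2$, Chebyshev's inequality yields
\[
 \P\big(Y(C_{j+1},\theta-t)>e^{-1/4}\mid\calF_j\big)\le16\,\psi(t)\,\frac{\sum_{u\in A_j}p_\theta(u)^2}{Z^2}.
\]
For the saturated generation, if there is one, we bound the fraction by $1$. For the others we use $A_j=B_j$, the inequality $2+Z\le5Z$ and Lemma~\ref{lem:squares}. Summing over $j$, we get
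\begin{equation}\label{eq:tail}
 \P\big(T<+\infty,\ Y(C_T,\theta-t)>e^{-1/4}\big)\le C'\psi(t),\qquad C'=16+400\,C_* .
\end{equation}
This bound is trivial when $\psi(t)>\frac14$, so it holds for all $t\ge0$.

Let $\phi$ be the function of Lemma~\ref{lem:recovery} for $s=e^{-1/4}$. As $t\phi(t)\to0$ at infinity, we can choose $\tau_\delta\ge0$ such that $\phi(\tau_\delta)\le\delta$ and $\delta\tau_\delta\to0$ as $\delta\to0$. If $Y(C_T,\theta-t)\le e^{-1/4}$, then $\theta_T\ge\theta-t-\tau_\delta$. Moreover, the threshold can only decrease at a failure. By \eqref{eq:tail}, the second bound holds with
\[
 \eta(\delta)=3\delta\tau_\delta+\int_0^\infty\min\big(3\delta,\,C'\psi(t)\big)\,dt,
\]
which tends to $0$ by dominated convergence.
\end{proof}

\subsection{The lower bound}

We now fix $\delta\in(0,\frac16]$ such that $\eta(\delta)\le\Delta/4$. This choice does not depend on $v$. The threshold rule then satisfies the converse of Lemma~\ref{lem:upper}, up to a constant factor.

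\begin{proposition}\label{prop:lower}
There exists $c>0$, depending only on $\calL$, such that for every $v<v_\infty$ and $n\ge1$, the threshold rule with slope $v$ satisfies
\[
 \E M_n\ge vn+c\,r(v)\,\E Q_n+\theta_0-\Delta/2 .
\]
\end{proposition}

\begin{proof}
Let $\Theta^\pm=\sum_{k<n}(\theta_{k+1}-\theta_k)_\pm$, and let $\nu$ be the number of reset times in $\{0,\dots,n-1\}$. By Lemma~\ref{lem:phase}, we have $\E\Theta^-\le\frac\Delta4\E\nu$, and the mean number of failures up to time $n$ is at most $\frac12\E\nu$. There are at most $\Theta^+/\Delta$ successes up to time $n$. Hence $\E\nu\le2+2\,\E\Theta^+/\Delta$, and
\begin{equation}\label{eq:updown}
 \E\Theta^-\le\tfrac12\Delta+\tfrac12\E\Theta^+ .
\end{equation}

Set $f=f_{\delta^2}$, $K=f(0)$ and
\[
 U_k=\frac1K\int_{\theta_k+\Delta}^{\infty}f(Y(C_k,y))\,dy .
\]
Since $Y(C_k,y)=1$ for $y>M_k-vk$, we have $0\le U_k\le M_k-vk-\theta_k$. As $\nu\le n$ and $\E(M_k)_+<+\infty$, the variables $\Theta^\pm$, $\theta_k$ and $U_k$ are all integrable.

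For $y\ge\theta_k+\Delta$ we have $Y(A_k,y)=Y(C_k,y)$ and $p_y\le p_{\theta_k+\Delta}$. By the minimality of $A_k$, Lemma~\ref{lem:convex} applies at these levels with parameter $\delta^2$. Each $u\in A_k$ has $\sigma(u)\ge\theta_k$, so by Lemma~\ref{lem:overshoot},
\[
 \int_{\theta_k+\Delta}^\infty I(A_k,y)\,dy\ge\sum_{u\in A_k}\int_{\sigma(u)+\Delta}^\infty p_y(u)\,dy
 =\#A_k\,\E(R_v-\Delta)_+\ge\frac{\beta\,r(v)}{1+\beta}\,\#A_k .
\]
Moving the lower limit of integration from $\theta_k+\Delta$ to $\theta_{k+1}+\Delta$ decreases the integral of $f/K$ by at most $(\theta_{k+1}-\theta_k)_+$. With $c=\beta/(2K(1+\beta))$, we therefore have
\[
 \E\big[U_{k+1}+(\theta_{k+1}-\theta_k)_+\mid\calF_k\big]\ge U_k+2c\,r(v)\,\#A_k .
\]
Summing over $k<n$ gives $\E U_n+\E\Theta^+\ge2c\,r(v)\,\E Q_n$. Finally, by \eqref{eq:updown},
\[
 \E M_n-vn\ge\theta_0+\E\Theta^+-\E\Theta^-+\E U_n\ge\theta_0-\tfrac12\Delta+\tfrac12\big(\E\Theta^++\E U_n\big).\qedhere
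\]
\end{proof}

We never need to compute the mean population of the threshold rule, thanks to the following duality argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:upper}, only the first inequality remains to be proved. The function $N\mapsto s_N$ takes its values in $[\E\max L,v_\infty]$. It is concave, because two rules can be iterated up to a common depth and one of them chosen at random. Fix $N>1$, let $\gamma$ be a supergradient at $N$, and set $v^*=s_N-\gamma N$. Every selection rule of depth $n$ with finite mean cost satisfies
\[
 \E M_n\le n\,s_{\E Q_n/n}\le v^*n+\gamma\,\E Q_n .
\]
Comparing with Proposition~\ref{prop:lower} as $n\to+\infty$, we see that $c\,r(v)<\gamma$ for all $v\in(v^*,v_\infty)$.

If $v^*<v_\infty$, we let $v\downarrow v^*$ and obtain $\Phi(cN)\le v^*+\gamma N=s_N$. Otherwise $s_N=v_\infty$, since $\gamma\ge0$. In that case we use Proposition~\ref{prop:lower} with $Q_n\ge n$ and $\E M_n\le v_\infty n$, which gives $c\,r(v)\le v_\infty-v$. Letting $v\uparrow v_\infty$, we get $\Phi(cN)\le v_\infty=s_N$.
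\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(i)]
The upper bound follows from Lemma~\ref{lem:upper}. Let $C=1+2\log(1/\delta)/\beta$. If $N\rho(v)\ge C$, then by \eqref{eq:size} the threshold rule never selects more than $N$ individuals. It is thus dominated by the $N$-BRW, and Proposition~\ref{prop:lower} gives $v_N\ge v$.
\end{proof}

\subsection{The cost of a constant population size}

We now consider binary branching with i.i.d.\ steps of law $\mu$, and write $v_N(\mu)$ and $s_N(\mu)$ for the speeds. Our example uses rare long jumps, in the spirit of the stairs process of \cite{BM14}. A selection rule can let the population grow until a jump occurs, and then start again from one individual. An $N$-BRW of comparable mean size has to wait for the jump.

\begin{lemma}\label{lem:jump}
Let $X\ge0$ be non-constant with finite support. Set $\Lambda(z)=\log(2\,\E e^{zX})$ and assume that $\Lambda(1)>\Lambda'(1)$. Let $\mu_h$ be the law of $X+hB$, where $B$ is an independent Bernoulli variable of parameter $\pi_h=h^{-2}e^{-h}$, and let $N(h)=\lceil5/(h\pi_h)\rceil$. For every integer $j\ge1$,
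\[
 \limsup_{h\to+\infty}v_{jN(h)}(\mu_h)<\Lambda(1)\le\liminf_{h\to+\infty}s_{N(h)}(\mu_h).
\]
\end{lemma}

\begin{proof}
We say that a child \emph{jumps} if $B=1$. For large $h$, this can be read from its step.

We begin with the second inequality. Set $x=\Lambda'(1)>0$ and $\omega=\Lambda(1)-x=\inf_{z\ge0}(\Lambda(z)-zx)$. Since $\omega>0$, Biggins' theorem \cite{Big77} states that the walk with steps $X$ has a.s.\ $e^{\omega m+o(m)}$ individuals of generation $m$ in $[xm,+\infty)$. Let $0<\epsilon<\min(x,\omega)$. As the steps are non-negative, we can fix $m$ and an integer $b\in[e^{(\omega-\epsilon)m},2^m]$ such that the $b$th rightmost position in generation $m$ has mean at least $(x-\epsilon)m$.

Starting from one individual, we work in blocks of $m$ generations. Each individual present at the start of a block reproduces freely, and its $b$ rightmost descendants are kept at the end of the block. Generation $k$ then has a deterministic number $n_k$ of selected individuals, with $n_{k+1}\le2n_k$ and $n_k\ge e^{(\omega-\epsilon)(k-m)}$. At the first generation $T$ in which a child jumps, we keep only one such child, chosen uniformly, and begin a new cycle.

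The time $T$ is independent of the $X$-components of the steps, and given $T$, the parent of the chosen child is uniform among the $n_{T-1}$ candidates. The mean displacement during a cycle is therefore at least $h+(x-\epsilon)(\E T-m)$. We have $\P(T\le h)\le2^{h+1}\pi_h\to0$, while each generation with $n_k\ge1/\pi_h$ produces a jump with probability at least $1-1/e$. Thus, for large $h$,
\[
 \frac h2\le\E T\le(1+o(1))\frac{h}{\omega-\epsilon}.
\]
The $2(n_0+\dots+n_{T-2})$ children born before generation $T$ do not jump, so their mean number is at most $1/\pi_h$. The cost of a cycle is at most $3(n_0+\dots+n_{T-2})+1$, whose mean is at most $2/\pi_h$. By the renewal-reward theorem, this rule satisfies $\limsup\E Q_n/n\le4/(h\pi_h)<N(h)$, and
\[
 \liminf_{n\to+\infty}\frac{\E M_n}n\ge x-\epsilon+\frac{h-xm}{\E T}\ge\Lambda(1)-2\epsilon-o(1).
\]
This proves the second inequality.

We now consider the $N$-BRW with $N=jN(h)$, so that $\log N\le2h$ for large $h$. Since $\omega>0$, there are $z>1$ and $d>0$ such that $\Lambda(z)/z=\Lambda(1)-d$. Set $l=\lceil5h/d\rceil$ and
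\[
 F_k=\log\sum_{u\in A_k}e^{V(u)},\qquad \Xi=F_{k+l}-F_k-l\big(\Lambda(1)+h^{-2}\big).
\]
As $\E e^{hB}\le1+h^{-2}$, we have $\E[e^\Xi\mid\calF_k]\le1$, hence $\E[\Xi_+\mid\calF_k]\le1$.

We attach the steps to the ranks $1,\dots,N$ of the parents, whether these ranks are occupied or not. Let $E$ be the event that the $2Nl$ Bernoulli variables for generations $k+1,\dots,k+l$ all vanish. Since $\pi_hNl$ is bounded, $\P(E)\ge c_j>0$ for large $h$. Given $\calF_k$ and $E$, the mean of $e^{z(M_{k+l}-M_k)}$ is at most $Ne^{l\Lambda(z)}$. Using Jensen's inequality and $M_i\le F_i\le M_i+\log N$, we get
\[
 \E[\Xi\mid\calF_k,E]\le2\log N-ld\le-h .
\]
Therefore $\E\Xi\le1-c_jh$. Summing over consecutive blocks of length $l$ gives $v_N\le\Lambda(1)+h^{-2}+(1-c_jh)/l$, which tends to $\Lambda(1)-c_jd/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}(ii)]
Let $\mu$ be the law of $\sum_{i\ge0}h_iB_i$, where the $B_i$ are independent Bernoulli variables of parameters $\pi_{h_i}$, and $h_i\ge2^{i+2}$. This law has unbounded support and $\int e^x\mu(dx)\le\prod_i(1+h_i^{-2})<+\infty$, so \eqref{eq:basic} and \eqref{eq:nondeg} hold. Let $\mu^{(j)}$ be the law of the sum over $i\le j$. Each $\mu^{(j)}$ satisfies the hypothesis of Lemma~\ref{lem:jump}, because $\Lambda'(1)\le\sum_i1/h_i\le\frac12<\log2\le\Lambda(1)$.

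Starting from $h_0=4$, we can thus choose $h_j$ inductively, so large that with $N_j=N(h_j)$,
\[
 \epsilon_j:=s_{N_j}(\mu^{(j)})-v_{jN_j}(\mu^{(j)})>0
 \qquad\text{and}\qquad 2iN_i\,h_j\pi_{h_j}<2^{i-j}\epsilon_i\quad\text{for }1\le i<j .
\]
A selection rule for $\mu^{(j)}$ can be run on the walk with law $\mu$, by sampling the partial sum conditionally on each observed step. Hence $s_{N_j}(\mu)\ge s_{N_j}(\mu^{(j)})$. On the other hand, couple the $N$-BRWs with laws $\mu$ and $\mu^{(j)}$ by rank. In each generation, the lead of the first one grows by at most the sum of the $2N$ remainders of the steps. Therefore
\[
 v_{jN_j}(\mu)\le v_{jN_j}(\mu^{(j)})+2jN_j\sum_{i>j}h_i\pi_{h_i}<v_{jN_j}(\mu^{(j)})+\epsilon_j\le s_{N_j}(\mu).\qedhere
\]
\end{proof}

\section{Selection in a multitype branching process}\label{sec:general}

We now work in the setting of Theorem~\ref{thm:general}. A population may be unable to recover from a failure, so the threshold will never be lowered, and $\delta$ will be taken smaller than $1/n$.

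\subsection{An upper bound on the cost of selection}

Fix $\lambda>0$ and $\delta\in(0,1/n)$. For $|u|=n$ we set $\sigma(u)=R(u)=\kappa(u)=g(u)$. For $|u|<n$ we define these quantities by backward induction, using \eqref{eq:recursion} and
\[
 \sigma(u)=\min\big\{s\ge0:\ \E[(R(u)-s)_+\mid\calF_{|u|}]\le\lambda\big\}.
\]
By Lemma~\ref{lem:charge}, every exploration satisfies
\begin{equation}\label{eq:value}
 \E H-\lambda\,\E Q\le\E\kappa(\varnothing).
\end{equation}
Moreover, if $|u|<n$ and $\sigma(u)>0$, then
\begin{equation}\label{eq:fair}
 \int_{\sigma(u)}^\infty p_y(u)\,dy=\lambda .
\end{equation}

We define a selection rule as follows. Set $\theta_{-1}=0$. For $k<n$, list $C_k=\{u_1,u_2,\dots\}$ by non-increasing index, and put $u_j$ in $A_k$ if and only if
\[
 \text{(a)}\quad\sigma(u_j)>0\text{ and }\sigma(u_j)\ge\theta_{k-1},\qquad\qquad
 \text{(b)}\quad\prod_{i<j}\big(1-p_{\sigma(u_j)}(u_i)\big)>\delta .
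\]
Then set $t_k=\sup\{y>0:Y(A_k,y)\le\delta\}$, with $\sup\emptyset=0$, and $\theta_k=\max(\theta_{k-1},t_k)$. By left-continuity, $Y(A_k,t_k)\le\delta$ whenever $t_k>0$.

Both conditions are monotone in $j$, so $A_k$ is an initial segment of the list. We observe that
\begin{equation}\label{eq:rejected}
 \text{if $w\in C_k\setminus A_k$ satisfies (a), then }t_k\ge\sigma(w).
\end{equation}
Indeed, the first rejected individual $u_j$ then has $\sigma(u_j)\ge\sigma(w)$ and violates (b), which means that $Y(A_k,\sigma(u_j))\le\delta$.

\begin{proposition}\label{prop:general}
There is a finite number $J\ge\E\kappa(\varnothing)$ such that the cost $Q'$ and the payoff $H'$ of this rule satisfy
\[
 \lambda\,\E Q'\le\log(e/\delta)\,J\qquad\text{and}\qquad\E H'\ge(1-n\delta)\,J .
\]
\end{proposition}

\begin{proof}
For $y>0$, let $T_y$ be the first $k\le n$ such that $Y(C_k,y)\le\delta$, and $T_y=+\infty$ if there is none. We set $J=\int_0^\infty\P(T_y\le n)\,dy$, which is at most $\sup g$. Note that $Y(C_n,y)=\ind{H'<y}$. We fix $y$, write $T=T_y$, and make two observations.

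First, for $k<\min(T,n)$ we have $Y(A_k,y)\ge Y(C_k,y)>\delta$, so that $t_k<y$ and $\theta_k<y$. By \eqref{eq:rejected}, every member of $C_k$ of index at least $y$ is selected, and so $Y(A_k,y)=Y(C_k,y)$.

Second, if $T<n$ then $\theta_T=t_T\ge y$. This is clear if all the members of $C_T$ of index at least $y$ are selected, and follows from \eqref{eq:rejected} otherwise. Moreover, no individual of index less than $y$ is selected at time $T$, because of (b), or after time $T$, because of (a).

If $\kappa(\varnothing)\ge y$, there is a line of descent up to generation $n$ along which all indices are at least $y$. By the first observation, either $T<n$ or the last individual of this line belongs to $C_n$. In both cases $T\le n$. Integrating over $y$ gives $J\ge\E\kappa(\varnothing)$.

We next bound the cost. If $u_j\in A_k$ has $\sigma(u_j)<y$, then (b) implies $\prod_{i<j}(1-p_y(u_i))>\delta$. We can thus apply Lemma~\ref{lem:convex} at each time $k<\min(T,n)$. Since $I(A_k,y)=0$ for $k\ge T$, we obtain
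\[
 \E\sum_{k<n}I(A_k,y)\le\E f_\delta\big(Y(C_{\min(T,n)},y)\big)\le\log(e/\delta)\,\P(T\le n).
\]
By \eqref{eq:fair}, the integral of the left-hand side over $y>0$ equals $\lambda\,\E Q'$.

We finally bound the payoff. For $k<n$, the event $E_k=\{t_k>0,\ \max_{u\in A_k}\kappa(u)<t_k\}$ has probability at most $\delta$ given $\calF_k$. Assume that $T<n$ and that none of $E_T,\dots,E_{n-1}$ occurs. We claim that $\max_{u\in A_k}\kappa(u)\ge\theta_k$ for $T\le k<n$.

This holds for $k=T$, since $\theta_T=t_T$. Suppose that it holds for some $k<n-1$. If $t_{k+1}\ge\theta_k$, then $\theta_{k+1}=t_{k+1}$, and the claim holds for $k+1$ because $E_{k+1}$ does not occur. Otherwise $\theta_{k+1}=\theta_k$. By \eqref{eq:recursion}, some $w\in C_{k+1}$ has $\sigma(w)\ge\kappa(w)\ge\theta_k>t_{k+1}$, and $w$ is selected by \eqref{eq:rejected}. This proves the claim.

The claim for $k=n-1$ gives $H'\ge\theta_{n-1}\ge y$. We also have $H'\ge y$ when $T=n$. Therefore
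\[
 \P(T\le n,\ H'<y)\le\sum_{k<n}\P(T\le k,\ E_k)\le n\delta\,\P(T\le n),
\]
and we conclude by integrating over $y$.
\end{proof}

\begin{proof}[Proof of the upper bounds of Theorem~\ref{thm:general}]
Let $\lambda<1/\mathrm{Expl}$. By \eqref{eq:value} we have $\E\kappa(\varnothing)>0$, so Proposition~\ref{prop:general} gives $\lambda\,\mathrm{Sel}\le\log(e/\delta)/(1-n\delta)$. Letting $\lambda\uparrow1/\mathrm{Expl}$ and taking $\delta=1/(n\log n)$, we get for $n\ge3$
\[
 \Gamma_n\le\frac{1+\log n+\log\log n}{1-1/\log n}=\log n+\log\log n+2+o(1).
\]

To prove \eqref{eq:simulation}, we may assume that $\E H>0$ and $\E Q<+\infty$. We take $\lambda=\epsilon\,\E H/(2\,\E Q)$ and $\delta=\epsilon/(2n)$. By \eqref{eq:value}, $J\ge(1-\epsilon/2)\,\E H$. We run the above rule with probability $(1-\epsilon/2)\,\E H/J$, and open nothing otherwise. The mean payoff is at least $(1-\epsilon/2)^2\,\E H$, and the mean cost is at most $\log(e/\delta)\,\E H/\lambda$.
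\end{proof}

\subsection{The matching lower bound}

That a population of order $\log n$ may be needed to last for $n$ generations is familiar from censored Galton--Watson processes \cite{CG14}. A process of this kind also gives the second term.

\begin{proof}[Proof of the lower bound of Theorem~\ref{thm:general}]
Let each individual have no child with probability $e^{-\epsilon}$, and $b$ children otherwise. Let $g=1$. Consider the exploration that opens the members of the current family one by one until one of them has children, then moves to these children, and stops if a family is exhausted. Its mean cost is at most $n$: the root has children with probability $1-e^{-\epsilon}$, and each later generation then costs at most $1/(1-e^{-\epsilon})$ on average. Hence
\[
 \mathrm{Expl}\le\frac{n}{(1-e^{-\epsilon})(1-e^{-\epsilon b})^{n-1}} .
\]

Define $d_1=1$ and $d_{k+1}=d_k+1+\log d_k$. For $x>0$ we have
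\[
 \frac{d_k+x}{1-e^{-x}}\ge d_k+x+d_ke^{-x}\ge d_{k+1}.
\]
Consider any selection rule and set $x_k=\epsilon\,\#A_k$, so that $\P(C_{k+1}\ne\emptyset)=\E[1-e^{-x_k}]$. We claim that $\epsilon\,\E Q_k\ge d_k\,\P(C_k\ne\emptyset)$. This is clear for $k=1$, and if it holds for $k$, then
\[
 \epsilon\,\E Q_{k+1}\ge\E\big[(d_k+x_k)\ind{C_k\ne\emptyset}\big]\ge d_{k+1}\,\E[1-e^{-x_k}].
\]
Thus $\mathrm{Sel}\ge d_n/\epsilon$. Letting $b\to+\infty$ and then $\epsilon\to0$, we get $\Gamma_n\ge d_n/n$.

Finally $d_k\ge k$, which implies $d_k\ge k+\log((k-1)!)\ge(k-1)\log k$. It follows that
\[
 d_n=n+\sum_{k<n}\log d_k\ge n+\sum_{k=2}^{n-1}\big(\log(k-1)+\log\log k\big)=n\big(\log n+\log\log n-o(1)\big).\qedhere
\]
\end{proof}

\end{document}
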